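\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\Qp}{\QQ_p}
\newcommand{\Zp}{\ZZ_p}
\newcommand{\Cp}{\mathbb C_p}
\newcommand{\Qpb}{\overline{\QQ}_p}
\newcommand{\calH}{\mathcal H}
\newcommand{\calL}{\mathcal L}
\newcommand{\calE}{\mathcal E}
\newcommand{\calG}{\mathcal G}
\newcommand{\vp}{\varphi}
\newcommand{\At}{\widetilde{\mathbb A}^+}
\newcommand{\Bt}{\widetilde{\mathbb B}^+}
\newcommand{\BdR}{\mathbb B_{\mathrm{dR}}}
\newcommand{\Dcris}{\mathbb D_{\mathrm{cris}}}
\newcommand{\DdR}{\mathbb D_{\mathrm{dR}}}
\newcommand{\bH}{\mathbf H}
\newcommand{\bZ}{\mathbf Z}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Tor}{Tor}
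\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\corank}{corank}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lettertheorem}{Theorem}
\renewcommand{\thelettertheorem}{\Alph{lettertheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Wach modules and Mazur's theorem at non-ordinary primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mazur showed that an abelian variety with good ordinary reduction above $p$ and finite $p^\infty$-Selmer group has bounded rank in a $\Zp$-extension. We extend this to odd primes of good non-ordinary reduction which are unramified in the ground field. For elliptic curves in the cyclotomic tower, the only further condition is $a_v \ne 2\sqrt{q_v}$. For abelian varieties in any $\Zp$-extension, with $p$ totally split, it is enough that the Frobenius eigenvalues generate a torsion-free group. With no condition on Frobenius, finiteness of the Selmer group over one explicit layer suffices.
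\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

Fix an odd prime $p$, a number field $K$, and an abelian variety $A/K$ with good reduction at all primes above $p$. Let $K_\infty = \bigcup K_n$ be a $\Zp$-extension of $K$, with Galois group $\Gamma$. There are integers $m_n \ge 0$ such that
\[ \corank_{\Zp} \Sel_{p^\infty}(A/K_n) = m_0 + \sum_{i=1}^n (p^i - p^{i-1})\, m_i ;\]
thus $m_n$ is the multiplicity in the Selmer group of a character of order $p^n$.

If $A$ is ordinary at every prime above $p$, Mazur's control theorem \cite{Maz} implies that for each $a \ge 0$ we have $m_n \le m_a$ for $n \gg 0$. In particular, if $A(K)$ and the $p$-part of the Tate--Shafarevich group are finite, then the rank of $A(K_n)$ is bounded, and in the cyclotomic case $A(K_\infty)$ is finitely generated. At non-ordinary primes the control theorem is false. The problem of finding a non-ordinary analogue of Mazur's result is posed, for instance, in the introduction of \cite{Kim}.

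For supersingular elliptic curves the first result is due to Perrin-Riou \cite{PR90}. It was developed through the signed Selmer groups of Kobayashi \cite{Kob} and Sprung \cite{Spr} over $\QQ$, and of Iovita and Pollack \cite{IP} when $p$ splits completely in $K$. Kitajima and Otsuki \cite{KO}, following B.~D.~Kim, allow unramified primes, for curves which descend to $\Qp$ and have $a_p = 0$ there.

Much less is known in higher dimension. Kim \cite{Kim} and Im and Kim \cite{IK} extend Perrin-Riou's method, allowing some ramification at $p$, but their general upper bounds grow with $n$. Lei and Ponsinet \cite{LP} prove boundedness for supersingular abelian varieties at unramified primes, assuming that signed Selmer groups are cotorsion and that a certain sum of minors of a logarithmic matrix is non-zero at all large levels. They verify the second hypothesis when Frobenius has a special block shape. The obstacle in general is possible cancellation in this sum. (For modular abelian varieties over abelian fields, boundedness in the cyclotomic tower is a theorem of Kato and Rohrlich \cite{Kato,Roh}.)

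\subsection{Statement of the main results}

For $v \mid p$, write $q_v = p^{f_v}$ for the size of the residue field. We begin with elliptic curves, for which $a_v$ denotes the trace of Frobenius.

\begin{lettertheorem}\label{thmA}
Let $E/K$ be an elliptic curve with good reduction above $p$, whose supersingular primes above $p$ are unramified in $K/\QQ$. Let $K_\infty/K$ be the cyclotomic $\Zp$-extension. Suppose that either
\begin{enumerate}
\item[(i)] $\Sel_{p^\infty}(E/K)$ is finite, and $a_v \ne 2\sqrt{q_v}$ for all $v \mid p$; or
\item[(ii)] $\Sel_{p^\infty}(E/K_2)$ is finite.
\end{enumerate}
Then the corank of $\Sel_{p^\infty}(E/K_n)$ is bounded, and $E(K_\infty)$ is finitely generated.
\end{lettertheorem}

The condition on $a_v$ is automatic if $f_v$ is odd. For a curve over $\Qp$ with $a_p = 0$ it says that $4 \nmid f_v$, a condition familiar from \cite{KO}.

For general $A$ and $K_\infty$, let $S$ be the set of primes $v \mid p$ which ramify in $K_\infty$ and at which $A$ is not ordinary. We make the following assumption throughout:
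\begin{enumerate}
\item[(H)] for each $v \in S$, either $K_v = \Qp$, or $K_v/\Qp$ is unramified and $K_\infty/K$ is cyclotomic.
\end{enumerate}
By a \emph{middle eigenvalue} at $v$ we mean an eigenvalue $\alpha \in \Qpb$ of the Frobenius endomorphism of $A \bmod v$ with $0 < \ord_p(\alpha) < f_v$.

\begin{lettertheorem}\label{thmB}
Suppose that each $v \in S$ satisfies one of the following conditions:
\begin{enumerate}
\item[(a)] $A \times K_v$ descends to an abelian variety over $\Qp$ whose middle eigenvalues generate a torsion-free subgroup of $\Qpb^\times$;
\item[(b)] $A \bmod v$ has $p$-rank $\dim A - 1$, and if $f_v$ is even then $p^{f_v/2}$ is not a middle eigenvalue.
\end{enumerate}
Then $m_n \le m_0$ for $n \gg 0$. In particular, if $\Sel_{p^\infty}(A/K)$ is finite, then the corank of $\Sel_{p^\infty}(A/K_n)$ and the rank of $A(K_n)$ are bounded.
\end{lettertheorem}

Condition (a) places no restriction on the Newton polygon or on the Hodge filtration. For any given $A$ the theorem applies to a set of primes of positive density (Corollary \ref{cor:density}), with no appeal to the existence of ordinary primes.

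Our third result needs no condition on Frobenius. For $v \in S$, put $r_v = 2$ if $A \bmod v$ has $p$-rank $\dim A - 1$. Otherwise let $r_v$ be the number of roots of unity in the group generated by all $f_v$-th roots of the middle eigenvalues. Let $r$ be the least common multiple of the $r_v$. Let $p^{e_v}$ be the index in $\Gamma$ of the inertia group at $v$, and let $e$ be the largest of the $e_v$ (or $0$ if $S$ is empty); so $e = 0$ in the cyclotomic case.

\begin{lettertheorem}\label{thmC}
For every $a > e$ we have $m_n \le m_a$ for all sufficiently large $n \equiv a \bmod r$. Hence the corank of $\Sel_{p^\infty}(A/K_n)$ is bounded if and only if it is the same over $K_b$ and $K_{b+r}$ for some $b \ge e$.
\end{lettertheorem}

Some hypothesis such as (H) is necessary: for a CM elliptic curve at an inert prime, the Selmer corank is unbounded in the anticyclotomic tower \cite{AH}, whatever the value of $m_0$. We do not treat bad reduction, or non-ordinary primes ramified in $K/\QQ$, and we do not know whether Theorem \ref{thmB} holds without (a) or (b); see Remark \ref{rem:exc}.

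The proofs place the regulator of an Iwasawa cohomology class in a Wach module, and then show that its terms cannot cancel at points of large level. Decomposing an unbounded distribution into bounded ones goes back to Pollack \cite{Pol} and Sprung \cite{Spr}. Doing so with a basis of a Wach module, and then looking for a dominant term, is a technique of \cite{LLZ,LZ13}; and Proposition \ref{prop:bounded} is a variant of the decomposition of B\"uy\"ukboduk and Lei \cite{BL}. Our main local result, Theorem \ref{thm:local}, is close in spirit to the theorems of Perrin-Riou and Berger on universal norms \cite{PR00,Ber05}. Those require vanishing at every level, whereas we use a single large one.

\subsection{Notation}

\subsubsection{Period rings}

Let $L \subset \Cp$ be the completion of the maximal unramified extension of $\Qp$, and $\sigma$ its Frobenius. Put $\At = W(\mathcal O_{\Cp}^\flat)$ and $\Bt = \At[1/p] \subset \BdR^+$, with the usual maps $\vp : \Bt \to \Bt$ and $\theta : \BdR^+ \to \Cp$. A compatible system $(\zeta_n)$ of primitive $p^n$-th roots of unity gives elements $\pi \in \At$ and $t = \log(1 + \pi)$.

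Let $\calH \subset \Qp[[\pi]]$ be the ring of analytic functions on the open unit disc, and $\Lambda$ the subring of bounded functions. Fix a topological generator $\gamma$ of $\Gamma$. The ring isomorphism $\gamma \mapsto 1 + \pi$ identifies the distributions on $\Gamma$ with $\calH$, and the measures with $\Lambda$. A character $\chi$ then corresponds to the point $\chi(\gamma) - 1$.

Fix $\rho$ with $p^{-1/(p-1)} < \rho < 1$, and let $\|\cdot\|_n$ be the Gauss norm of radius $\rho^{1/p^n}$ on the fraction field of $\calH$. Then $\|\vp^n(f)\|_n = \|f\|_0$, and a distribution $f$ of order $h$ satisfies $\|f\|_n = O(p^{nh})$.

\subsubsection{Wach modules}\label{sect:wach}

Let $V$ be a crystalline representation of $G_{\Qp}$ with Hodge--Tate weights in $\{0,1\}$, the cyclotomic character having weight $1$. Put $D = \Dcris(V)$ and $F = \Fil^0 D$. We write $\Phi$ for the Frobenius of $D$, always extended \emph{linearly} to larger coefficient rings. Thus $\vp$ acts on $\calH \otimes D$ as $\vp \otimes \Phi$.

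By \cite[\S\S II--III]{Ber04}, applied to $V(-1)$, the Wach module $\NN = \NN(V)$ is a free $\Lambda$-module of rank $\dim V$ with the following properties.
\begin{enumerate}
\item[(W1)] $\frac{t}{\pi}\, \calH \otimes D \subseteq \calH \otimes_\Lambda \NN \subseteq \calH \otimes D$.
\item[(W2)] $\pi\, \Bt \otimes_\Lambda \NN \subseteq \Bt \otimes V \subseteq \Bt \otimes_\Lambda \NN$.
\item[(W3)] In a suitable basis of $\NN$, the matrix $P$ of $\vp$ is such that $\frac{\vp(\pi)}{\pi} P$ has entries in $\Zp[[\pi]]$.
\end{enumerate}
The inclusions are compatible with $\vp$ and with the comparison isomorphism. For $n \ge 1$ and $x \in \calH \otimes D$ we have
\begin{equation}\label{eq:taylor}
\vp^{-n}(x) = \Phi^{-n} x(\zeta_n e^{t/p^n} - 1) \in \BdR^+ \otimes D.
\end{equation}

\subsubsection{Iwasawa cohomology}

Let $U$ be a $p$-adic representation of a local Galois group, or of a global one with restricted ramification, and suppose that this group is equipped with a map to $\Gamma$. We write $\bH^i(U)$ for the Iwasawa cohomology, that is, the cohomology of $U \otimes \Lambda$. It is a finitely generated module over the principal ideal domain $\Lambda$.

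The letter $\chi$ always denotes a character $\Gamma \to \Qpb^\times$ of finite order, and $M_\chi = M \otimes_{\Lambda,\chi} \Qpb$. Iwasawa cohomology is computed by a perfect complex which commutes with base change \cite{Nek}, so there are exact sequences
\begin{equation}\label{eq:descent}
0 \to \bH^i(U)_\chi \to H^i(U(\chi^{-1})) \to \Tor_1^\Lambda(\bH^{i+1}(U), \Qpb) \to 0.
\end{equation}

\section{Setup}

Let $V$ be as in \S\ref{sect:wach}, and let $G \subseteq \GL(D)$ be the Tannaka group of the admissible filtered $\vp$-module $D$. It contains $\Phi$. Since $\Dcris$ is an equivalence of tensor categories, the isomorphism $\BdR \otimes V = \BdR \otimes D$ identifies $G$, over $\BdR$, with the Zariski closure $G_V$ of the image of $G_{\Qp}$ in $\GL(V)$. When dealing with $G$, its identity component $G^0$, and subspaces of $D$, we extend scalars to $\Qpb$ without changing notation.

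A \emph{Hodge cocharacter} is a cocharacter $\nu$ of $G$ with weights in $\{0,-1\}$ on $D$, whose weight $0$ space is $F$. These exist, because exact tensor filtrations split in characteristic $0$ \cite[IV.2.4]{Saa}. Let $D_\nu^-$ be the weight $-1$ space, and $\pr_\nu : D \to F$ the projection along it.

\begin{definition}
A subspace $U \subseteq D$ is \emph{transverse} if, for every Hodge cocharacter $\nu$, there is $g \in G^0$ such that $gU \cap D_\nu^- = 0$.
\end{definition}

Subspaces of transverse subspaces are transverse, and so is $gF$ for any $g \in G^0$.

\begin{lemma}\label{lem:sum}
If $V = \bigoplus V_j$, and $U_j \subseteq \Dcris(V_j)$ is transverse for each $j$, then $\bigoplus U_j$ is transverse.
\end{lemma}

\begin{proof}
The group $G^0$ surjects onto the corresponding group for $V_j$, and $\nu$ induces a Hodge cocharacter for $V_j$. So the required condition on the $j$-th summand holds on a non-empty open subset of $G^0$. These subsets meet, since $G^0$ is irreducible.
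\end{proof}

We now describe the representations to which this will be applied. For $v \mid p$, the multiplicative and connected parts of the $p$-divisible group of $A$ give $G_{K_v}$-stable subspaces $V^{\mathrm m} \subseteq V^{\mathrm c} \subseteq V_pA$. Put $V^{\mathrm{et}} = V_pA / V^{\mathrm c}$. For $v \in S$ we define
\[ V_v = \Ind_{K_v}^{\Qp} (V^{\mathrm c}/V^{\mathrm m}). \]
As $K_v/\Qp$ is unramified, $V_v$ is crystalline, and $D_v = \Dcris(V_v)$ is the filtered $\vp$-module of $V^{\mathrm c}/V^{\mathrm m}$ regarded as a vector space over $\Qp$. We write $F_v = \Fil^0 D_v$.

The Frobenius endomorphism of an abelian variety over a finite field is semisimple. Hence $\Phi$ is semisimple on $D_v$, and its eigenvalues are the $f_v$-th roots of the inverses of the middle eigenvalues. They have complex absolute value $p^{-1/2}$, so the operator
\[ \calE = (1 - \Phi)(1 - p^{-1}\Phi^{-1})^{-1} \]
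is defined and invertible. We shall use the standard fact that the Zariski closure of the group generated by a semisimple matrix is diagonalisable, with character group the group generated by the eigenvalues.

\section{A non-cancellation lemma}

\begin{lemma}\label{lem:cancel}
Let $W$ be a finite-dimensional $\Qp$-vector space, $h : \Cp \otimes W \to \Cp^m$ a $\Cp$-linear map, and $W' = (L \otimes W) \cap \ker h$. Let $y \in \Bt \otimes W$. Then for every sufficiently large $n$,
\[ h(\theta \vp^{-n} y) = 0 \quad\Longrightarrow\quad \vp^{-n} y \in \Bt \otimes_L W'. \]
\end{lemma}

\begin{proof}
Let $X \subset \Bt$ be the $L$-span of the coordinates of $y$. Then $X \cap \At$ is an $\mathcal O_L$-lattice in $X$, whose reduction modulo $p$ is a finite-dimensional $\overline{\mathbb F}_p$-subspace of $\mathcal O_{\Cp}^\flat$. The residue field of $\mathcal O_{\Cp}^\flat$ is $\overline{\mathbb F}_p$, so this subspace has a basis whose elements have pairwise distinct valuations $u_i$. Lift it to a basis $(b_i)$ of $X \cap \At$. Once $p^n > \max u_i$, we have
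\[ \ord_p(\theta\vp^{-n} b_i) = u_i / p^n. \]

Let $Y \subset \Cp$ be the $L$-span of the coordinates of the vectors in $h(W)$. It is finite-dimensional over a complete discretely valued field, so it has an orthogonal basis $(c_j)$. Since $L$ and $\Cp$ have the same residue field, the $\ord_p(c_j)$ are pairwise distinct modulo $\ZZ$.

For $n \gg 0$ the numbers $u_i/p^n + \ord_p(c_j)$ are therefore pairwise distinct modulo $\ZZ$. Hence the products $\theta\vp^{-n}(b_i)\, c_j$ are linearly independent over $L$. Write $y = \sum b_i w_i$ with $w_i \in L \otimes W$. Then
\[ h(\theta\vp^{-n} y) = \sum_i \theta\vp^{-n}(b_i)\, h(\sigma^{-n} w_i), \qquad h(\sigma^{-n} w_i) \in Y^m. \]
If the sum vanishes, then so does each $h(\sigma^{-n} w_i)$. Thus $\sigma^{-n} w_i \in W'$ for all $i$.
\end{proof}

\section{Zeros of elements of Wach modules}

In this section $V$ is any representation as in \S\ref{sect:wach}. We first give a criterion for a vector of analytic functions to have bounded coordinates in a basis of $\NN$.

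\begin{proposition}\label{prop:bounded}
Let $x \in \calH \otimes D$. Suppose that $\|\Phi^{-n} x\|_n$ is bounded, and that $x(\zeta_n - 1) \in \Phi^n F$ for all $n \ge 1$. Then $x \in \NN$.
\end{proposition}

\begin{proof}
Let $M$ be the matrix whose columns express the basis of (W3) in a basis of $D$. We must show that $M^{-1}x$ has entries in $\Lambda$.

By (W1), $M$ has entries in $\calH$, and $M^{-1}$ has at most simple poles, at the conjugates of the points $\zeta_n - 1$ with $n \ge 1$. For such $n$, the element $\vp^{-n}(\pi)$ is a unit of $\BdR^+$. So by (W2), $\vp^{-n}(\NN)$ generates the $\BdR^+$-module
\[ \BdR^+ \otimes V = \BdR^+ \otimes F + t\, \BdR^+ \otimes D. \]
Reducing modulo $t\,\BdR^+ \otimes D$ and using \eqref{eq:taylor}, we see that the columns of $M(\zeta_n - 1)$ span $\Phi^n F$. Thus $x - Mc$ vanishes at $\zeta_n - 1$ for some constant vector $c$, and $M^{-1}x = c + M^{-1}(x - Mc)$ has no pole there. So $M^{-1}x$ has entries in $\calH$.

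The relation $\Phi\, \vp(M) = MP$ gives, by induction,
\[ M^{-1} x = P\, \vp(P) \cdots \vp^{n-1}(P)\; \vp^n(M)^{-1}\, \Phi^{-n} x. \]
By (W3), the matrix $\frac{\vp^n(\pi)}{\pi} P \cdots \vp^{n-1}(P)$ has entries in $\Zp[[\pi]]$. Also $\|\vp^n(\pi)/\pi\|_n \ge \rho$. Hence
\[ \|M^{-1}x\|_n \le \rho^{-1}\, \|M^{-1}\|_0\, \|\Phi^{-n}x\|_n, \]
which is bounded independently of $n$.
\end{proof}

Fix $k \ge 1$ and put $W = \bigwedge^k V$. Reducing the inclusion $\BdR^+ \otimes W \subseteq \BdR^+ \otimes \bigwedge^k D$ modulo $t$ gives a map
\[ h : \Cp \otimes W \to \Cp \otimes \textstyle\bigwedge^k F. \]
Its kernel is the sum of the components of non-zero weight in the Hodge--Tate decomposition. Let $W' = (L \otimes W) \cap \ker h$.

\begin{lemma}\label{lem:killed}
For every Hodge cocharacter $\nu$ and every $g \in G^0$, the map $\bigwedge^k(\pr_\nu \circ\, g)$ vanishes on $\BdR \otimes_L W' \subseteq \BdR \otimes \bigwedge^k D$.
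\end{lemma}

\begin{proof}
We first show that $W'$ is stable under $G_V^0$. Write $W'_{\Cp} = \Cp \otimes_L W'$. Since $h$ is Galois-equivariant, $W'$ is stable under inertia. Inertia is normal in $G_{\Qp}$, so $\tau W'$ is also stable under inertia, for any $\tau$ in the image of $G_{\Qp}$ in $G_V(\Qp)$, acting $L$-linearly. By Tate's theorem over the field $L$, it follows that $\tau W'_{\Cp}$ is graded for the Hodge--Tate decomposition.

The graded subspaces form a closed subvariety of the Grassmannian, on which the dimensions of the graded pieces are locally constant. By Zariski density, $\tau W'_{\Cp}$ is graded for every $\tau \in G_V(\Cp)$. If $\tau \in G_V^0(\Cp)$, its graded pieces have the same dimensions as those of $W'_{\Cp}$, so it lies in $\ker h$. For $\tau \in G_V^0(\Qp)$ this gives $\tau W' \subseteq W'$. Such $\tau$ are Zariski dense in $G_V^0$, which proves the claim.

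Thus $\BdR \otimes_L W'$ is stable under $G^0$. It is therefore stable under $g$ and graded by $\nu$, and it remains to show that it meets $\BdR \otimes \bigwedge^k F$ trivially. If not, the intersection contains some $w \in \BdR^+ \otimes \bigwedge^k F$ which is non-zero modulo $t$. As $\BdR^+ \otimes \bigwedge^k F \subseteq \BdR^+ \otimes W$, we have $w \in \BdR^+ \otimes_L W'$. So $h$ kills the image of $w$ in $\Cp \otimes W$. But $h$ sends this image to $w \bmod t$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:local}
Let $x_1, \dots, x_s \in \NN$. For a $\Qpb$-point $\xi$ of the open unit disc, let $U(\xi) \subseteq D$ be the span of the vectors $x_i(\xi)$. Then for every sufficiently large $n$, we have
\[ \dim U(\zeta_n - 1) \ge \dim U(\xi) \]
for all $\xi$ such that $\Phi^{-n} U(\xi)$ is transverse.
\end{theorem}

\begin{proof}
If $x$ is the exterior product of $k$ of the $x_i$, then $y = \pi^k x$ lies in $\Bt \otimes \bigwedge^k V$, by (W2). Take $n \ge 1$ large enough for Lemma \ref{lem:cancel} to apply to each of these finitely many elements $y$.

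Let $k = \dim U(\xi)$, which we may assume positive, and choose such a product $x$ with $x(\xi) \ne 0$. Suppose that $x(\zeta_n - 1) = 0$. By \eqref{eq:taylor},
\[ h(\theta\vp^{-n} y) = (\zeta_n - 1)^k\, \Phi^{-n} x(\zeta_n - 1) = 0. \]
So Lemma \ref{lem:cancel} gives $\vp^{-n}(x) \in \BdR \otimes_L W'$. By Lemma \ref{lem:killed} and \eqref{eq:taylor}, for every $g \in G^0$ the analytic function
\[ \textstyle\bigwedge^k(\pr_\nu \circ\, g\, \Phi^{-n})\, x \]
has zero Taylor expansion at $\zeta_n - 1$. It therefore vanishes identically. Evaluating at $\xi$, we find that $\pr_\nu$ is not injective on $g\Phi^{-n}U(\xi)$ for any $g \in G^0$. This contradicts transversality.
\end{proof}

\section{The Euler operator}

The value of the regulator at the trivial character lies in $\calE F$. In order to use Theorem \ref{thm:local} at $\xi = 0$, we therefore need the subspaces $\Phi^b \calE F$ to be transverse. In this section we fix $v \in S$ and a Hodge cocharacter $\nu$ for $V = V_v$, and we drop $v$ and $\nu$ from the notation $D_v$, $F_v$, $f_v$, $D_\nu^-$, $\pr_\nu$.

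\begin{proposition}\label{prop:neat}
If $v$ satisfies condition (a) of Theorem \ref{thmB}, then $\Phi^b \calE F$ is transverse for all $b \in \ZZ$.
\end{proposition}

\begin{proof}
We have $D = D_0 \otimes K_v$ and $\Phi = \Phi_0 \otimes \sigma$, where the eigenvalues of $\Phi_0$ generate a torsion-free group. So $\Phi_0 \otimes 1$ generates a Zariski dense subgroup of a torus $T_0$. The same is then true of its $f$-th power $\Phi^f$, whence $T_0 \subseteq G^0$. Let $T$ be a maximal torus of $G^0$ containing $T_0$. The operator $1 \otimes \sigma$ is an endomorphism of the filtered $\vp$-module $D$, so it commutes with $G$. Hence $\Phi$ centralises $T$.

We claim that there is $g \in G^0$ such that $g^{-1}\nu g$ factors through $T$ and $gF \cap D^- = 0$. The second condition says that $\delta(g) = \det(\pr \circ\, g \mid F)$ is non-zero. Any composition series of the $G^0$-module $D$ is graded by $\nu$, so $\delta$ may be computed on the semisimplification of $D$. In particular, it factors through the maximal reductive quotient $\overline G$ of $G^0$.

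Choose $g_0 \in G^0$ such that $\nu$ factors through $T' = g_0 T g_0^{-1}$. There are opposite Borel subgroups $B$ and $B^-$ of $\overline G$, containing the image of $T'$, which stabilise the weight spaces of $\nu$ of weights $0$ and $-1$ respectively. So $\delta$ has no zero on $B^- B$. By the Bruhat decomposition, the Weyl group translates of $B^- B$ cover $\overline G$. Hence $\delta(w g_0) \ne 0$ for some $w \in G^0$ normalising $T'$, and $g = w g_0$ proves the claim.

Now $g^{-1}D^-$ is a weight space of a cocharacter of $T$. It is therefore stable under $\Phi$, and hence under $\Phi^b\calE$. It meets $F$ trivially, so it meets $\Phi^b \calE F$ trivially.
\end{proof}

\begin{proposition}\label{prop:heighttwo}
Suppose that $A \bmod v$ has $p$-rank $\dim A - 1$. Then $\Phi^{2b} F$ is transverse for all $b \in \ZZ$. If $v$ satisfies condition (b) of Theorem \ref{thmB}, then so is $\Phi^b \calE F$.
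\end{proposition}

\begin{proof}
Here $D$ has dimension $2$ over $K_v$ and is isoclinic of slope $-\frac12$, and $F$ is a $K_v$-line. There is no $\Phi$-stable $K_v$-line, so
\[ D = F \oplus \Phi F. \]
For the same reason $V^{\mathrm c}/V^{\mathrm m}$ is irreducible. Hence $V$ is semisimple and $G^0$ is reductive.

We first compute two intersections. Let $x, y \in F$. If $\calE x = \Phi y$, then $x - \Phi x = \Phi y - p^{-1} y$. This forces $x = -p^{-1}y$ and $x = -y$, so
\begin{equation}\label{eq:int1}
\calE F \cap \Phi F = 0.
\end{equation}
Next, suppose that $\Phi^2 F = F$ and $\calE x = y$ with $x \ne 0$. From $x - \Phi x = y - p^{-1}\Phi^{-1} y$ we obtain $x = y$ and $p\Phi^2 x = x$. So $\alpha = (\pm\sqrt p)^f$ is a middle eigenvalue. By the Weil pairing the two middle eigenvalues have product $p^f$, so both equal $\alpha$. Their sum lies in $\Qp$, so $f$ is even and $\alpha = p^{f/2}$. Thus
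\begin{equation}\label{eq:int2}
\calE F \cap F = 0 \quad\text{if $\Phi^2F = F$ and (b) holds.}
\end{equation}

The subspace $K_v \subseteq \End(D)$ is an admissible subobject, with trivial filtration and Frobenius of finite order. So $G$ acts on it through a finite group, and $G^0$ commutes with $K_v$. Over $\Qpb$, write $D = \bigoplus D_i$ as the sum of the two-dimensional eigenspaces of $K_v$. These are stable under $G^0$, and are permuted cyclically by $\Phi$, which normalises $G^0$. There are therefore two cases.

Suppose that $G^0$ acts irreducibly on every $D_i$. Then each Borel subgroup of $G^0$ stabilises exactly one line in each $D_i$. Each of the subspaces $D^-$ and $\Phi^b F$ consists of one line from each $D_i$, and is stabilised by a parabolic subgroup. Since Borel subgroups are conjugate, these subspaces all lie in a single $G^0$-orbit. So $\Phi^b F$ is transverse. Choosing $g \in G^0$ with $g\Phi^{b+1}F = D^-$, we see from \eqref{eq:int1} that $g\Phi^b\calE F \cap D^- = 0$.

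Otherwise $G^0$ acts on every $D_i$ through a torus. As $\nu$ has distinct weights on $D_i$, the only $G^0$-stable lines in $D_i$ are $F \cap D_i$ and $D^- \cap D_i$. These lines are permuted by $\Phi$, and $F \cap \Phi F = 0$; so $\Phi F = D^-$ and $\Phi^2 F = F$. This gives the first assertion. The second follows, with $g = 1$, from \eqref{eq:int1} for even $b$ and from \eqref{eq:int2} for odd $b$.
\end{proof}

\begin{remark}\label{rem:exc}
If $A$ is an elliptic curve with $f = 2$ and $a_v = 2p$, then $\Phi^2 = p^{-1}$ and $\calE = 1$. In this case $\Phi\calE F = D^-$ is not transverse. The component of the regulator along $\Phi F$ then has a trivial zero at $\xi = 0$, and our method needs information from a higher layer.
\end{remark}

\begin{corollary}\label{cor:period}
For every $v \in S$ and every multiple $b$ of $r_v$, the subspace $\Phi^b F_v$ is transverse.
\end{corollary}

\begin{proof}
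If the $p$-rank is $\dim A - 1$, this is part of Proposition \ref{prop:heighttwo}. Otherwise $r_v$ is the number of components of the Zariski closure of $\Phi^{\ZZ}$, so $\Phi^b \in G^0$.
\end{proof}

\section{Consequences for Selmer groups}

By \cite[Example 3.11]{BK} and Shapiro's lemma, we have
\[ m_n = \dim H^1_f(K, V_pA(\chi^{-1})) \]
for any $\chi$ of order $p^n$. For $v \nmid p$ the group $H^1(K_v, V_pA(\chi^{-1}))$ is zero, so only the local conditions above $p$ matter.

Let $v \mid p$, and let $U$ be any subquotient of $V_pA$ as a representation of $G_{K_v}$. By the Weil bounds, $H^0$ and $H^2$ of $U(\chi^{-1})$ vanish. So by \eqref{eq:descent}, $\bH^1(K_v, U)$ has no torsion supported at $\chi$, and its fibre at $\chi$ is $H^1(K_v, U(\chi^{-1}))$. The Weil bounds also give $H^1_f = \ker(\exp^*)$ for $U(\chi^{-1})$.

If $v \in S$, then by (H) the map $G_{K_v} \to \Gamma$ extends to $G_{\Qp}$, and Shapiro's lemma gives $\bH^1(K_v, V^{\mathrm c}/V^{\mathrm m}) = \bH^1(\Qp, V_v)$. After choosing a basis of $\DdR(\chi^{-1})$, the dual exponential of $V_v(\chi^{-1})$ gives a map $\exp^*_\chi$ from this module to $\Qpb \otimes F_v$.

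\begin{proposition}\label{prop:reg}
Let $v \in S$. There are non-zero constants $c_v(\chi)$ such that for each $z \in \bH^1(\Qp, V_v)$ there exists $\calL_v(z) \in \calH \otimes D_v$, with $\|\Phi^{-n}\calL_v(z)\|_n$ bounded, satisfying
\[ \calL_v(z)(\chi) =
\begin{cases}
c_v(\chi)\, \calE \exp^*_\chi(z) & \text{if $\chi = 1$,}\\
c_v(\chi)\, \Phi^{n - e_v + 1} \exp^*_\chi(z) & \text{if $\chi$ has order $p^n$ with $n > e_v$.}
\end{cases} \]
\end{proposition}

\begin{proof}
Let $\calG$ be the Galois group over $\Qp$ of the compositum of $\Qp(\mu_{p^\infty})$ and the unramified $\Zp$-extension, and let $\bH^i_{\calG}$ be the Iwasawa cohomology of $V_v$ over this field. We use the two-variable form of Perrin-Riou's regulator, due to Loeffler and Zerbes \cite[\S 4, especially Theorems 4.7 and 4.15]{LZ14}. It sends a class in $\bH^1_{\calG}$ to a distribution on $\calG$ with values in $L \otimes D_v$, and has the following properties.
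\begin{itemize}
\item The component in the slope $-h$ part of $D_v$ has order $h$.
\item The value at the trivial character is $\calE \exp^*$ of the specialised class. The value at a finite-order character of conductor $p^c$, with $c \ge 1$, is $\Phi^c \exp^*$ of the specialised class, times a non-zero constant depending only on the character.
\item The coefficients become $\Qp$-rational after division by a generator of the Yager module \cite[\S 3.2]{LZ14}, which is a unit of $\mathcal O_L[[\calG]]$.
\end{itemize}
The map $G_{\Qp} \to \Gamma$ factors through $\calG$. Dividing by the above unit and pushing forward to $\Gamma$, we obtain a $\Lambda$-linear map $\Lambda \otimes \bH^1_{\calG} \to \calH \otimes D_v$, the tensor product being over the Iwasawa algebra of $\calG$. Its image satisfies the growth condition, by the first property.

Consider the natural map $\Lambda \otimes \bH^1_{\calG} \to \bH^1(\Qp, V_v)$. Since $H^2(\Qp, V_v(\chi^{-1})) = 0$, the module $\bH^2_{\calG}$ vanishes in a neighbourhood of $\chi$. So $\bH^1_{\calG}$ commutes with specialisation at $\chi$, and the map is surjective on the fibre at $\chi$. Its cokernel is therefore killed by some $\lambda \in \Lambda$ which vanishes at no character of finite order.

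We let $\calL_v(z)$ be the regulator of any preimage of $\lambda z$. A character of order $p^n$, with $n > e_v$, has conductor $p^{n - e_v + 1}$ at $v$, so the formula follows.
\end{proof}

We next impose those parts of the local conditions which can be interpolated over $\Lambda$. For $v \mid p$, define a $\Lambda$-module $Q_v$ as follows.

If $v$ ramifies in $K_\infty$, let $Q_v = \bH^1(K_v, V^{\mathrm{et}})$. We have $H^1_f(K_v, V^{\mathrm{et}}(\chi^{-1})) = 0$ and $\Fil^0\DdR(V^{\mathrm m}) = 0$. Hence a class in $H^1(K_v, V_pA(\chi^{-1}))$ lies in $H^1_f$ if and only if it maps to zero in $Q_{v,\chi}$ and the resulting class in $H^1(K_v, (V^{\mathrm c}/V^{\mathrm m})(\chi^{-1}))$ is killed by $\exp^*$. The second condition is empty unless $v \in S$.

If $v$ is unramified in $K_\infty$, let $Q_v$ be the quotient of $\bH^1(K_v, V_pA)$ by the span of the norm-compatible systems in the $p$-adic completions of the groups $A(K_n \otimes_K K_v)$. The norm maps between these groups are surjective, as $A$ has good reduction \cite[\S 4]{Maz}. So $Q_{v,\chi} = H^1/H^1_f$ for every $\chi$, and the dimension of this space does not depend on $\chi$.

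In both cases $Q_v$ has no torsion supported at any $\chi$. Let $\Sigma$ be the set of archimedean places, bad primes and primes above $p$, and put
\begin{align*}
\bZ &= \ker\Big( \bH^1(G_{K,\Sigma}, V_pA) \to \bigoplus_{v \mid p} Q_v \Big),\\
Z(\chi) &= \ker\Big( H^1(G_{K,\Sigma}, V_pA(\chi^{-1})) \to \bigoplus_{v \mid p} Q_{v,\chi} \Big).
\end{align*}
By the preceding discussion,
\begin{equation}\label{eq:selmer}
H^1_f(K, V_pA(\chi^{-1})) = \ker\Big( \exp^* : Z(\chi) \to \bigoplus_{v \in S} \Qpb \otimes F_v \Big).
\end{equation}

\begin{lemma}\label{lem:basis}
There are $z_1, \dots, z_s \in \bZ$ whose images in $Z(\chi)$ are linearly independent for every $\chi$, and form a basis for all but finitely many $\chi$.
\end{lemma}

\begin{proof}
Write $\bH^i = \bH^i(G_{K,\Sigma}, V_pA)$, and let $I$ be the image of $\bH^1$ in $Q = \bigoplus Q_v$. Neither $\bH^1$ nor $I$ has torsion supported at $\chi$; for $\bH^1$ this follows from \eqref{eq:descent} with $i = 0$. So any lift of a basis of $\bZ$ modulo torsion gives a basis of each $\bZ_\chi$, and the maps
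\[ \bZ_\chi \to \bH^1_\chi \to H^1(G_{K,\Sigma}, V_pA(\chi^{-1})) \]
are injective. The image of $\bZ_\chi$ is all of $Z(\chi)$ unless $\chi$ lies in the support of the torsion of $\bH^2$ or of $Q/I$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thmB} and \ref{thmC}]
Take $V = \bigoplus_{v \in S} V_v$. For $v \in S$, the localisation of $z_i$ lifts to $\bH^1(K_v, V^{\mathrm c})$; let $z_{i,v}$ be the image of a lift in $\bH^1(\Qp, V_v)$. Define
\[ x_i = \frac{(1+\pi)^{p^e} - 1}{\pi}\, \Big( \Phi^{e_v - 1} \calL_v(z_{i,v}) \Big)_{v \in S} \in \calH \otimes D. \]
The first factor vanishes at $\zeta_n - 1$ exactly when $1 \le n \le e$. By Proposition \ref{prop:reg}, each $x_i$ satisfies the hypotheses of Proposition \ref{prop:bounded}, so $x_i \in \NN$.

Let $U_n$ be the span of the vectors $x_i(\zeta_n - 1)$, where $\zeta_0 = 1$. Then
\[ U_0 \subseteq \bigoplus_{v \in S} \Phi^{e_v - 1}\calE F_v, \qquad U_n \subseteq \bigoplus_{v \in S} \Phi^n F_v \quad (n \ge 1). \]
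If $n = 0$ or $n > e$, then these vectors are the images of the vectors $(\exp^*_\chi z_{i,v})_v$ under a single invertible operator, where $\chi(\gamma) = \zeta_n$. So \eqref{eq:selmer} and Lemma \ref{lem:basis} give
\begin{equation}\label{eq:mn}
m_n \ge s - \dim U_n \quad\text{for $n = 0$ or $n > e$, with equality for $n \gg 0$.}
\end{equation}

Under the hypotheses of Theorem \ref{thmB}, the subspace $\Phi^{-n}U_0$ is transverse for every $n$, by Propositions \ref{prop:neat} and \ref{prop:heighttwo} and Lemma \ref{lem:sum}. Theorem \ref{thm:local} gives $\dim U_n \ge \dim U_0$ for $n \gg 0$, and then \eqref{eq:mn} gives $m_n \le m_0$.

If $a > e$ and $n \equiv a \bmod r$, then $\Phi^{-n}U_a$ is transverse, by Corollary \ref{cor:period} and Lemma \ref{lem:sum}. The same argument gives $m_n \le m_a$ for all sufficiently large such $n$. The last assertion of Theorem \ref{thmC} follows on taking $a = b+1, \dots, b+r$.
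\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Hypothesis (H) holds, with $e = 0$ and $r \mid 2$. In case (i), every $v \in S$ satisfies (b), and $m_0 = 0$. In case (ii) we have $m_1 = m_2 = 0$. So Theorem \ref{thmB} or Theorem \ref{thmC} shows that the Selmer corank is bounded.

Choose $n$ such that $E(K_n)$ has maximal rank. The torsion subgroup of $E(K_\infty)$ is finite \cite{Imai}, say of order $N$. For $x \in E(K_\infty)$ and $\tau \in \Gal(K_\infty/K_n)$, the point $\tau x - x$ is torsion. Hence $N \cdot E(K_\infty) \subseteq E(K_n)$, and $E(K_\infty)$ is finitely generated.
\end{proof}

\begin{corollary}\label{cor:density}
Let $A$ be any abelian variety over $K$, and let $p \ge 5$ be a prime which splits completely in $K(A[3])$ and above which $A$ has good reduction. If $\Sel_{p^\infty}(A/K)$ is finite, then $A$ has bounded rank in every $\Zp$-extension of $K$, and its group of points over the cyclotomic one is finitely generated.
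\end{corollary}

\begin{proof}
We use a well-known argument of Serre. For $v \mid p$ we have $K_v = \Qp$, and Frobenius acts trivially on $A[3]$. So its eigenvalues are algebraic integers congruent to $1$ modulo $3$. The group $1 + 3\overline{\ZZ}_3$ is torsion-free, so condition (a) holds and Theorem \ref{thmB} applies. Finite generation follows as in the proof of Theorem \ref{thmA}.
\end{proof}

\end{document}
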